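\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{St\"ackel-Killing tensors as symmetries of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which St\"ackel-Killing tensors are symbols of second-order operators commuting with the Dirac operator. The gravitational anomaly of the scalar field turns out to be an obstruction, and the scalar curvature gives a second one. Among the generalized Taub-NUT metrics, the Runge-Lenz vector defines such operators only for the Taub-NUT and flat metrics. Jacobi's integrals on the ellipsoid never do. Killing-Yano tensors are not necessary, however: every sphere $S^n$, $n\geq2$, carries metrics with no Killing vectors and no nontrivial Killing-Yano tensors whose Dirac operator is completely integrable.
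\end{abstract}

\section{Introduction}

A constant of geodesic motion need not survive quantization, and whether it does may depend on the spin of the field. The simplest hidden constants are quadratic in the momenta. They are given by St\"ackel-Killing (S-K) tensors, the symmetric solutions of
\begin{equation}\label{SK}
\nabla_aK_{bc}+\nabla_bK_{ca}+\nabla_cK_{ab}=0 .
\end{equation}
For scalar fields, Carter \cite{Carter} showed that the commutator of $\nabla_aK^{ab}\nabla_b$ with $\Delta=\nabla^a\nabla_a$ is a nonzero constant times $\cA^b\nabla_b$, where
\begin{equation}\label{anom}
\cA_b=\nabla^a[K,\Ric]_{ab}
\end{equation}
is the \emph{gravitational anomaly} of $K$.

For the Dirac operator $D$, the usual source of hidden symmetries is a Killing-Yano (K-Y) tensor, that is, a differential form whose covariant derivative is totally skew. A K-Y $2$-form gives a first-order operator anticommuting with $D$ \cite{CL}, and the anticommutator of two such operators commutes with $D$ and has an S-K tensor as its symbol. All first-order symmetries of $D$ come from K-Y tensors and their Hodge duals \cite{BK,CKK}.

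Cot\u aescu, Moroianu and Visinescu \cite{CMV} investigated the role of K-Y tensors in the gravitational and axial anomalies. Their examples were the generalized Taub-NUT metrics of Iwai and Katayama \cite{IK}, which keep the Runge-Lenz vector of the Taub-NUT space but lose its K-Y tensors \cite{V}. They found that $\cA\neq0$ for these metrics. They also regarded the missing K-Y tensors as ruling out hidden symmetries of $D$. Their conjecture on the $L^2$ index has since been proved, see \cite{MM}. Here we take up the general question behind their discussion: which S-K tensors are symmetries of the Dirac operator?

Second-order symmetries of $D$ have been studied in low dimensions. Fels and Kamran \cite{FK} found four-dimensional examples which do not reduce to first-order operators. Systems of conditions in the two-spinor formalism were derived in \cite{MSW}, in \cite{ABB} for the massless equation, and in full generality for the massive equation by Jacobsson and B\"ackdahl \cite{JB}, using computer algebra. Surfaces were treated by Fatibene, McLenaghan, Rastelli and Smith \cite{FMRS}, and the two-dimensional cases of Theorems \ref{main} and \ref{LC} below are essentially theirs. We know of no earlier criterion valid in arbitrary dimension.

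In Section 2 we prove such a criterion. It consists of two independent conditions. An inhomogeneous K-Y equation for a $3$-form, whose source is algebraic in $K$ and the curvature, must be solvable, and the $1$-form $K\,ds$ must be exact, where $s$ is the scalar curvature.

In Section 3 we deduce that a symmetry of $D$ forces $\cA=0$. The vanishing of the anomaly for products of K-Y $2$-forms is a special case. Section 4 settles the question for the Runge-Lenz vector of the generalized Taub-NUT metrics. In Section 5 we settle it for the Levi-Civita metrics, which depend on $n$ arbitrary functions and include the ellipsoids. The classification leads, in Section 6, to closed manifolds of every dimension on which $D$ is completely integrable although it has no nontrivial first-order symmetry. The last section lists what remains open, and a curvature identity is proved in the Appendix.

\section{Lifting S-K tensors to the Dirac operator}

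Let $(M,g)$ be a Riemannian spin manifold of dimension $n\geq2$. Indices refer to an orthonormal frame. Our conventions are $[\nabla_a,\nabla_b]V^c=R^c{}_{dab}V^d$ and $R_{bd}=R^a{}_{bad}$. The Dirac matrices are Hermitian, with $\gamma^a\gamma^b+\gamma^b\gamma^a=2\delta^{ab}$, so that $D=\gamma^a\nabla_a$ is formally skew-adjoint. Antisymmetrized products are written $\gamma^{ab},\gamma^{abc},\dots$. The curvature of the spinor bundle satisfies
\begin{equation}\label{F}
F_{ab}=\tfrac14R_{abcd}\gamma^{cd},\qquad \gamma^cF_{ca}=\tfrac12R_{ac}\gamma^c .
\end{equation}
We identify Clifford elements with forms. Then left multiplication by $\gamma^c$ is $e^c\wedge{}+\iota_c$, and $[\gamma^c,C]=2\iota_cC$ for even $C$.

A \emph{lift} of an S-K tensor $K$ is a differential operator on spinors which commutes with $D$ and has the form $K^{ab}\nabla_a\nabla_b+{}$terms of lower order. Set
\[
\Sigma_{jabc}=\tfrac12\left(R_{djab}K^d{}_c+R_{djbc}K^d{}_a+R_{djca}K^d{}_b\right).
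\]

\begin{theorem}\label{main}
An S-K tensor $K$ has a lift if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] There is a $3$-form $\nu$ with $\nabla_j\nu_{abc}=\nabla_{[j}\nu_{abc]}+\Sigma_{jabc}$.
\item[(ii)] There is a function $W$ with $dW=K\,ds$.
\end{itemize}
In that case a formally self-adjoint lift is
\begin{align}
\cK={}&\nabla_aK^{ab}\nabla_b+\tfrac13\left(\nabla_aK_{bj}+\nu_{jab}\right)\gamma^{ab}\nabla^j
+\tfrac1{24}\nabla_a\nu_{bcd}\,\gamma^{abcd}\nonumber\\
&-\tfrac1{16}\Delta\tr K-\tfrac18K^{ab}R_{ab}-\tfrac18W .\label{lift}
\end{align}
\end{theorem}

For $K=g$, $\nu=0$ and $W=s$, eq.~(\ref{lift}) is Lichnerowicz's formula for $D^2$.

\subsection{The commutator}

Every operator with the required symbol can be written as
\begin{equation}\label{ansatz}
\cK=\nabla_aK^{ab}\nabla_b+B^j\nabla_j+C ,
\end{equation}
where $B^j$ and $C$ are endomorphisms of the spinor bundle.

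\begin{lemma}\label{comm}
We have $[D,\cK]=Z^{ab}\nabla_{(a}\nabla_{b)}+Z^j\nabla_j+Z$, where
\begin{align}
Z^{ab}&=\gamma^c\nabla_cK^{ab}+[\gamma^{(a},B^{b)}],\label{Z2}\\
Z^j&=\gamma^c\nabla_a\nabla_cK^{aj}+\gamma^c\nabla_cB^j+[\gamma^j,C],\label{Z1}\\
Z&=\gamma^c\nabla_cC+\tfrac12[\gamma^c,B^j]F_{cj}+\tfrac12R_{jc}B^j\gamma^c
+\tfrac12\nabla^a(K\Ric)_{ac}\gamma^c .\label{Z0}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{F}), $\gamma^c\nabla_c\nabla_b\psi=\nabla_bD\psi+\frac12R_{bc}\gamma^c\psi$. For $V^a=K^{ab}\nabla_b\psi$ we get
\begin{align*}
\gamma^c\nabla_c\nabla_aV^a&=\nabla_a(\gamma^c\nabla_cV^a)-\tfrac12R_{ca}\gamma^cV^a,\\
\gamma^c\nabla_cV^a&=\gamma^c(\nabla_cK^{ab})\nabla_b\psi+K^{ab}\nabla_bD\psi+\tfrac12K^{ab}R_{bc}\gamma^c\psi .
\end{align*}
When the second line is inserted in the first, the two Ricci terms containing $\nabla\psi$ cancel. Therefore
\[
[D,\nabla_aK^{ab}\nabla_b]\psi=\nabla_a\big(\gamma^c(\nabla_cK^{ab})\nabla_b\psi\big)+\tfrac12\nabla^a(K\Ric)_{ac}\gamma^c\psi .
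\]
Similarly,
\[
[D,B^j\nabla_j]=[\gamma^c,B^j]\nabla_c\nabla_j+\gamma^c(\nabla_cB^j)\nabla_j+\tfrac12R_{jc}B^j\gamma^c .
\]
It remains to write $\nabla_c\nabla_j=\nabla_{(c}\nabla_{j)}+\frac12F_{cj}$ and to add $[D,C]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $B^j$ and $C$ are even Clifford elements. For even $n$ this is because the even part of a lift is again a lift. For odd $n$, the even and the odd parts of the complex Clifford algebra are each mapped bijectively onto the spinor endomorphisms. In both cases the equations $Z^{ab}=Z^j=Z=0$ become identities between odd forms, and can be split by degree. They have real coefficients, so we may also take $B^j$ and $C$ to be real forms.

The trace of (\ref{SK}) shows that $k_j:=\nabla^aK_{aj}$ equals $-\frac12\nabla_j\tr K$. With the symmetric tensor $\mathring K_{bj}=R_{djab}K^{da}$, the Ricci identity reads
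\begin{equation}\label{ricci}
\nabla^a\nabla_bK_{aj}=\nabla_bk_j+(\Ric\,K)_{bj}-\mathring K_{bj}.
\end{equation}
The part of (\ref{ricci}) which is skew in $b,j$ is $\frac12[\Ric,K]_{bj}$.

\medskip\noindent\emph{Terms of order two.}
Put $B_K^j=\frac13\nabla_aK_b{}^j\gamma^{ab}$. Then
\begin{equation}\label{gB}
[\gamma^c,B^j_K]=\tfrac23\left(\nabla^cK_b{}^j-\nabla_bK^{cj}\right)\gamma^b ,
\end{equation}
and by (\ref{SK}) the symmetric part of this is $-\gamma^b\nabla_bK^{cj}$. So $B_K^j$ solves $Z^{ab}=0$. The homogeneous equation $\iota^{(a}B^{b)}=0$ says that $B$ is totally skew. Hence the general solution is
\[
B^j=B_K^j+\iota_j\omega,\qquad \omega=\omega_1+\omega_3+\omega_5+\cdots,
\]
where $\omega_p$ is a $p$-form. We write $\omega_3=\frac19\nu_{abc}\gamma^{abc}$.

\medskip\noindent\emph{Terms of order one.}
The terms of (\ref{Z1}) which contain $K$ have degrees one and three. By (\ref{SK}) and (\ref{ricci}), the part of degree one is
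\begin{align*}
\left(\tfrac23\nabla^a\nabla_bK_{aj}+\tfrac13\Delta K_{bj}\right)\gamma^b
&=\tfrac13\left(\nabla^a\nabla_bK_{aj}-\nabla^a\nabla_jK_{ab}\right)\gamma^b\\
&=\tfrac13[K,\Ric]_{jb}\gamma^b .
\end{align*}
By the Ricci and Bianchi identities, the part of degree three is
\[
\tfrac13\gamma^{cab}\nabla_c\nabla_aK_{bj}=-\tfrac16R_{djab}K^d{}_c\gamma^{abc}=-\tfrac19\Sigma_{jabc}\gamma^{abc}.
\]
Moreover $\gamma^c\nabla_c\iota_j\omega=\nabla_j\omega-\iota_j(\gamma^c\nabla_c\omega)$. Thus $Z^j=0$ is equivalent to
\begin{equation}\label{first}
\nabla_j\omega+\tfrac13[K,\Ric]_{jb}\gamma^b-\tfrac19\Sigma_{jabc}\gamma^{abc}
=\iota_j\left(d\omega+\iota_c\nabla^c\omega-2C\right).
\end{equation}

In degree three, (\ref{first}) says that $\nabla_j\nu_{abc}-\Sigma_{jabc}$ is totally skew. Since $\Sigma_{[jabc]}=0$, this is condition (i). Contracting (i) over $j$ and $a$ gives
\begin{equation}\label{trace}
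\nabla^a\nu_{abc}=\tfrac12[K,\Ric]_{bc}.
\end{equation}
So the $2$-form $[K,\Ric]$ is coexact, and $\cA=0$.

In degree one, the Ricci term of (\ref{first}) cancels against $\iota_j\iota_c\nabla^c\omega_3$, by (\ref{trace}). What remains is $\nabla_j\omega_1=\iota_j(d\omega_1-2C_2)$, where $C_p$ denotes the part of $C$ of degree $p$. Hence $\omega_1$ is a Killing vector and $C_2=\frac14d\omega_1$. The corresponding terms of $\cK$ form the spinorial Lie derivative along $\omega_1$, which commutes with $D$ \cite{Kos}. After subtracting it we have $\omega_1=0$ and $C_2=0$.

\medskip\noindent\emph{Terms of order zero.}
Consider the part of (\ref{Z0}) of degree one. The forms $\omega_3$ and $\omega_5$ do not contribute to it, because $R_{[abc]d}=0$ and $R_{[ab]}=0$. The forms of higher degree cannot reach degree one. Using (\ref{gB}) and (\ref{SK}), we find that this part is $dC_0+\theta$, where
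\begin{equation}\label{theta}
\theta_e=\tfrac16R_{cjbe}\nabla^cK^{bj}+\tfrac14R^{ab}\nabla_eK_{ab}+\tfrac12\nabla^a(K\Ric)_{ae}.
\end{equation}
In the Appendix we show that, for every S-K tensor,
\begin{equation}\label{key}
\theta=\tfrac18K\,ds+d\left(\tfrac1{16}\Delta\tr K+\tfrac18K^{ab}R_{ab}\right)+\tfrac13\cA .
\end{equation}
As $\cA=0$, the equation $dC_0+\theta=0$ implies (ii). Both conditions are therefore necessary.

\medskip\noindent\emph{Sufficiency.}
Assume (i) and (ii), and let $\cK$ be given by (\ref{lift}). In the notation above, $\omega=\omega_3$, $C_2=0$ and $C_4=\frac38d\omega_3$. Then $Z^{ab}=0$, and (\ref{first}) holds by (i) and (\ref{trace}). So $[D,\cK]=Z$ is a real form with components of degrees $1$, $3$ and $5$. The first vanishes by (\ref{key}), and the last is $dC_4=0$.

For the component of degree three we use adjointness. By (\ref{ricci}) and (\ref{trace}),
\[
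\nabla_jB^j=\tfrac16\left([\Ric,K]_{ab}+[K,\Ric]_{ab}\right)\gamma^{ab}=0 .
\]
Since $B^j$ is anti-Hermitian and $C$ is Hermitian, $\cK$ is formally self-adjoint. As $D$ is skew-adjoint, $Z$ is Hermitian. But a real $3$-form is anti-Hermitian. Hence $Z=0$. \qed

\section{Gravitational and axial anomalies}

The two conditions of Theorem \ref{main} control the scalar field, for every coupling $\zeta$ to the curvature.

\begin{cor}\label{scalar}
If $K$ has a lift, then $\cA=0$, and on functions
\begin{equation}\label{coupling}
[\Delta-\zeta s,\ \nabla_aK^{ab}\nabla_b-\zeta W]=0\qquad\text{for all }\zeta\in\mathbb R .
\end{equation}
Conversely, if $n\leq3$, $H^1(M,\mathbb R)=0$ and (\ref{coupling}) holds for some function $W$, then $K$ has a lift.
\end{cor}

\begin{proof}
At $\zeta=0$, eq.~(\ref{coupling}) is equivalent to $\cA=0$ by Carter's formula. The coefficient of $\zeta$ in the commutator is $2Y^a\nabla_a+\dv Y$, with $Y=K\,ds-dW$. So (\ref{coupling}) is equivalent to $\cA=0$ together with (ii), and the first claim follows from (\ref{trace}).

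For $n=2$ condition (i) is empty. For $n=3$ it is equivalent to its trace (\ref{trace}). Writing $\nu=\varphi\,\mathrm{vol}$, this reads $d\varphi=\frac12*[K,\Ric]$. The right-hand side is closed precisely when $\cA=0$.
\end{proof}

Condition (i) holds with $\nu=0$ when $\Sigma=0$. This case bears on the axial anomaly. We call the curvature \emph{diagonal} in a frame if $R_{abcd}=0$ unless $\{a,b\}=\{c,d\}$.

\begin{prop}\label{diag}
If the curvature is diagonal in an eigenframe of $K$, then $\Sigma=0$. The converse holds at points where $K$ has simple spectrum. Consequently, if $\Sigma=0$ and $K$ has simple spectrum on a dense set, then all Pontryagin forms vanish, and on a closed manifold $D$ has index zero.
\end{prop}

\begin{proof}
In an eigenframe, without summation,
\[
2\Sigma_{jabc}=\lambda_cR_{cjab}+\lambda_aR_{ajbc}+\lambda_bR_{bjca},
\]
where $a,b,c$ are distinct. This gives the first claim.

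For the converse, $j=a$ gives $(\lambda_b-\lambda_c)R_{abac}=0$. For four distinct indices, $\Sigma_{jabc}=0$ and the Bianchi identity give
\[
(R_{cjab},R_{ajbc},R_{bjca})=t\,(\lambda_a-\lambda_b,\ \lambda_b-\lambda_c,\ \lambda_c-\lambda_a)
\]
for some $t$. Then $\Sigma_{cabj}=0$ becomes $t(\lambda_j+\lambda_c-\lambda_a-\lambda_b)=0$. Permuting $a,b,c$ cyclically and adding gives $t(\lambda_j-\lambda_b)=0$, so $t=0$.

Finally, when the curvature is diagonal, its $2$-forms $\Omega_{ab}$ are multiples of $e^a\wedge e^b$. Each term of $\tr\Omega^m$ then contains a repeated $1$-form and vanishes.
\end{proof}

\section{The Runge-Lenz vector on generalized Taub-NUT spaces}

Let $a,b,c,d$ be real constants, and set $N=a+br$ and $Q=1+cr+dr^2$. In the region where $r$, $N$ and $Q$ are positive, the metric of Iwai and Katayama is
\begin{equation}\label{IK}
g=f\left(d\vec x\cdot d\vec x+\ell^2(d\chi+\cos\vartheta\,d\varphi)^2\right),\qquad f=\frac Nr,\quad \ell^2=\frac{r^2}Q .
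\end{equation}
Here $r,\vartheta,\varphi$ are the spherical coordinates of $\vec x$. Denote by $\vec p$ the horizontal part of the momentum, by $q$ the momentum conjugate to $\chi$, and by $E$ the kinetic energy. The Runge-Lenz vector is \cite{IK,CMV}
\[
\vec K=\vec p\times\Big(\vec x\times\vec p+q\frac{\vec x}r\Big)+\Big(\frac c2q^2-aE\Big)\frac{\vec x}r .
\]

\begin{theorem}\label{TN}
A component of $\vec K$ has a lift on some nonempty open set if and only if $a\neq0$, $c=2b/a$ and $d=b^2/a^2$, that is, if and only if (\ref{IK}) is a Taub-NUT metric or, for $b=0$, the flat metric.
\end{theorem}

\begin{proof}
The flat case follows from Theorem \ref{main} with $\nu=0$ and $W=0$. On the Taub-NUT space the components of $\vec K$ are, up to products of Killing vectors, symmetrized products of K-Y $2$-forms \cite{GR}, so they have lifts \cite{CL,CV}.

Conversely, suppose that a component has a lift. By rotational symmetry we may take it to be $K_3$. The scalar curvature depends only on $r$, so the covector $ds$ has $q=0$ and $\vec p=s'\vec x/r$. Polarizing $K_3$ and lowering the index, we find
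\[
K_3\,ds=-\tfrac12s'\left(rN\,d\cos\vartheta+a\cos\vartheta\,dr\right).
\]
Since $(rNs')'-as'=r(Ns)''$, condition (ii) forces $Ns=rfs$ to be an affine function of $r$.

Put $\phi=\sqrt f$. The Kaluza-Klein formula and the formula for a conformal change give
\[
fs=-\frac2\ell\Big(\ell''+\frac2r\ell'\Big)-\frac1{2r^2Q}
-\frac6\phi\Big(\phi''+\frac2r\phi'+\frac{\ell'}\ell\phi'\Big).
\]
This is a rational function of $r$, and it must have no pole at any complex $r_0\neq0$. If $N$ and $Q$ vanish at $r_0$ to orders $m$ and $k$, the coefficient of $(r-r_0)^{-2}$ is
\[
-\tfrac12k(k+2)-\tfrac12\delta_{k2}+\tfrac32m(2+k-m).
\]
For the middle term we used that $Q=(1-r/r_0)^2$ when $k=2$. At $(m,k)=(1,0)$, $(0,1)$, $(1,1)$, $(0,2)$, $(1,2)$ the coefficient equals $\frac32$, $-\frac32$, $\frac32$, $-\frac92$, $0$ respectively. So every nonzero root of $NQ$ is both a root of $N$ and a double root of $Q$.

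For $a\neq0$ this means $Q=(1+br/a)^2$. For $a=0$ it means $Q=1$, and then $rfs=-9/(2r)$ is not affine.
\end{proof}

\section{Levi-Civita metrics}

In this section and the next, sums are written explicitly. Let $x_1,\dots,x_n$ range over disjoint open intervals, and consider a Riemannian metric
\begin{equation}\label{LCm}
g=\sum_i\frac{dx_i^2}{\phi_i},\qquad \phi_i=\frac{X_i(x_i)}{\prod_{j\neq i}(x_i-x_j)},
\end{equation}
with arbitrary smooth functions $X_i$. This is Levi-Civita's normal form \cite{LeviC} for a metric which shares its geodesics with another one, in the case of simple nonconstant eigenvalues.

Let $L$ be the endomorphism with $L\partial_i=x_i\partial_i$, and set $\sigma=\tr L$ and $\tau=d\sigma$. In the frame $e_i=\sqrt{\phi_i}\,\partial_i$ we have $\nabla_{e_i}e_j=\frac{\tau_j}{2(x_j-x_i)}e_i$ for $i\neq j$. It follows that
\begin{equation}\label{nablaL}
\nabla_vL=\tfrac12(v\otimes\tau+\tau\otimes v),
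\end{equation}
and that the tensors
\[
K_t=\det(L-t)\,(L-t)^{-1}
\]
satisfy (\ref{SK}). They are polynomial in $t$ and span an $n$-dimensional space $\mathcal S$ of Poisson-commuting integrals, which contains $g$. None of them has a gravitational anomaly \cite{MT}.

\begin{theorem}\label{LC}
For the metric (\ref{LCm}) the following are equivalent.
\begin{itemize}
\item[(a)] Some $K\in\mathcal S$ which is not a multiple of $g$ has a lift.
\item[(b)] Every $K\in\mathcal S$ has a lift.
\item[(c)] All the $X_i$ are restrictions of one polynomial $P$ of degree at most $n+2$.
\end{itemize}
\end{theorem}

\begin{proof}
We first compute the curvature. Put $\eta_{ij}=\partial_j\log\phi_i^{-1/2}=1/(2(x_j-x_i))$ for $i\neq j$. For a diagonal metric, the curvature components with four distinct indices vanish. For distinct $i,j,k$, the component $R_{ijik}$ is a multiple of
\[
\partial_k\eta_{ij}+\eta_{ij}\eta_{ik}-\eta_{ij}\eta_{jk}-\eta_{ik}\eta_{kj},
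\]
which is zero here. So the curvature is diagonal, and by Proposition \ref{diag} condition (i) holds with $\nu=0$ for all $K\in\mathcal S$. The sectional curvatures $\kappa_{ij}=R_{ijij}$ are given by
\[
-\kappa_{ij}=\Big(\phi_i(\partial_i\eta_{ji}+\eta_{ji}^2)+\tfrac12\eta_{ji}\partial_i\phi_i\Big)+(i\leftrightarrow j)
+\sum_{k\neq i,j}\phi_k\eta_{ik}\eta_{jk}.
\]
Since $\partial_j\phi_k=\phi_k/(x_k-x_j)$ for $j\neq k$, this becomes
\begin{equation}\label{kappa}
\kappa_{ij}=-\tfrac14\partial_i\partial_j\Phi,\qquad \Phi=\sum_k\phi_k .
\end{equation}
The same relation shows that each $\phi_k$, and hence $\Phi$, is annihilated by
\[
\cE_{ij}=\partial_i-\partial_j-(x_i-x_j)\partial_i\partial_j\qquad(i\neq j).
\]

We turn to condition (ii). An element of $\mathcal S$ has eigenvalues $\lambda_i=\sum_{k=0}^{n-1}c_k\sigma_k^{(i)}$, where $\sigma_k^{(i)}$ is the $k$-th elementary symmetric function of the variables other than $x_i$. Put $\mu_{ij}=\partial_j\lambda_i=\partial_i\lambda_j$. Then $\lambda_j-\lambda_i=(x_i-x_j)\mu_{ij}$, and so
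\[
\partial_j(\lambda_i\partial_is)-\partial_i(\lambda_j\partial_js)=\mu_{ij}\,\cE_{ij}s .
\]
Unless $K$ is a multiple of $g$, every $\mu_{ij}$ is a nonzero polynomial. Therefore (a) and (b) are both equivalent to $\cE_{ij}s=0$ for all $i\neq j$.

Now $s=-\frac14\sum_{k\neq l}\partial_k\partial_l\Phi$ and $[\cE_{ij},\partial_k]=(\delta_{ik}-\delta_{jk})\partial_i\partial_j$. Hence
\[
\cE_{ij}s=\tfrac12(\partial_i-\partial_j)\partial_i\partial_j\Phi=\tfrac14(x_i-x_j)\,\partial_i^2\partial_j^2\Phi ,
\]
where the second equality is $\partial_i\partial_j\cE_{ij}\Phi=0$.

Suppose that $\partial_i^2\partial_j^2\Phi=0$. Regard $G=\partial_j^2\Phi$ as a function of $z=x_i$, with the other variables fixed, and put $U(z)=(z-x_j)^2\prod_{k\neq i}(z-x_k)$. We have $U\partial_j^2\phi_i=2X_i(z)$. For $k\neq i$, the function $U\partial_j^2\phi_k$ is a polynomial in $z$ of degree at most $n$. It equals $-2X_k(x_k)$ at $z=x_k$ and vanishes at the other roots of $U$. Thus
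\[
X_i=p+\tfrac12UG,\qquad \deg p\leq n,\qquad p(x_k)=X_k(x_k)\quad(k\neq i).
\]
As $G$ is affine, $X_i$ is a polynomial $P$ of degree at most $n+2$, and $P(x_k)=X_k(x_k)$. The polynomial $P$ does not depend on the values at which the $x_k$ were fixed. This proves (c).

Conversely, let $X_i=P=\alpha x^{n+2}+\beta x^{n+1}+\cdots$. Then $\Phi$ is the divided difference of $P$ at $x_1,\dots,x_n$. So $\Phi=\alpha h_3+\beta h_2+{}$an affine function, where $h_m$ is the complete symmetric polynomial of degree $m$. By (\ref{kappa}),
\begin{equation}\label{kP}
\kappa_{ij}=-\tfrac14\big(\alpha(\sigma+x_i+x_j)+\beta\big),\qquad
ds=-\tfrac\alpha4(n-1)(n+2)\,d\sigma .
\end{equation}
Since $K_t\,d\sigma=d\det(L-t)$, condition (ii) holds for every $K_t$.
\end{proof}

In Jacobi's coordinates, the ellipsoid $\sum_{m=0}^n y_m^2/a_m=1$ with distinct $a_m>0$ has the form (\ref{LCm}), with $X_i(x)=-4x^{-1}\prod_m(x-a_m)$. This is not a polynomial, which gives the following result.

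\begin{cor}\label{ell}
On an ellipsoid with distinct axes, of any dimension $n\geq2$, no quadratic integral of Jacobi other than a multiple of the energy has a lift, although all of them are free of gravitational anomaly.
\end{cor}

\section{Integrable Dirac operators without K-Y tensors}

Let $A=\mathrm{diag}(a_0,\dots,a_n)$, with $0<a_0<\dots<a_n$. On the unit sphere $S^n\subset\mathbb R^{n+1}$, with round metric $g_0$ and position vector $y$, consider
\[
g_A=\frac{g_0}{\langle y,A^{-1}y\rangle}.
\]
This metric is geodesically equivalent to the ellipsoid. Its geodesic flow is the dual Moser system of Duval and Valent \cite{DV}, who quantized it for scalar fields.

\begin{theorem}\label{sphere}
Let $n\geq2$.
\begin{itemize}
\item[(a)] No open subset of $(S^n,g_A)$ carries a nonzero K-Y tensor of degree $p$ with $1\leq p\leq n-1$.
\item[(b)] There are $n-1$ formally self-adjoint second-order operators on the spinors of $(S^n,g_A)$ which commute with $D$ and with each other. Their symbols are scalar and, together with that of $D^2$, functionally independent.
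\end{itemize}
\end{theorem}

\begin{proof}
The eigenvalues $z_i\in(a_{i-1},a_i)$ of the compression of $A$ to $T_yS^n$ are the sphero-conical coordinates on the dense set $\prod_m y_m\neq0$. The eigenvectors are the coordinate directions, and (see \cite{DV})
\[
g_0=\sum_i\frac{\prod_{j\neq i}(z_i-z_j)}{-4\prod_m(z_i-a_m)}\,dz_i^2,\qquad
\langle y,A^{-1}y\rangle=\frac{\prod_iz_i}{\prod_ma_m}.
\]
In the variables $x_i=1/z_i$, the metric $g_A$ takes the form (\ref{LCm}) with
\[
X_i(x)=P(x)=-4x\prod_m(x-1/a_m).
\]
The tensor $L$ is the inverse of the compression of $A$, so it is smooth on all of $S^n$. By (\ref{kP}), $\kappa_{ij}=\sigma+x_i+x_j-\tr A^{-1}$.

\medskip\noindent\emph{Absence of K-Y tensors.}
If $\nabla_v\omega=\iota_v\rho$ for all $v$, then $R(v,w)\omega=\iota_w\nabla_v\rho-\iota_v\nabla_w\rho$, and so $\iota_v\iota_wR(v,w)\omega=0$. Take $v=e_i+e_j$ and $w=e_k$, with $i,j,k$ distinct. The operator $R(e_i,e_k)$ acts on forms as $\kappa_{ik}(e^i\wedge\iota_k-e^k\wedge\iota_i)$. We obtain
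\[
(\kappa_{ik}-\kappa_{jk})\,\iota_i\iota_j\omega'=0,
\]
where $\omega'$ is the part of $\omega$ not containing $e^k$. Here $\kappa_{ik}-\kappa_{jk}=x_i-x_j\neq0$. For $2\leq p\leq n-1$, every monomial contains two indices and omits a third, so $\omega=0$.

A Killing vector preserves the Ricci eigenvalues $n\sigma+(n-2)x_i+\mathrm{const}$. For $n\geq3$ these determine the coordinates, so the vector vanishes. For $n=2$ it preserves $\sigma$ and $|d\sigma|^2=\Phi$. These two functions are independent on a dense set, because $\partial_1\Phi-\partial_2\Phi=-4(x_1-x_2)\kappa_{12}$. This proves (a).

\medskip\noindent\emph{The operators.}
Let $\cK_t$ be the operator (\ref{lift}) with
\[
K=K_t,\qquad \nu=0,\qquad W=(n-1)(n+2)\det(L-t).
\]
Conditions (i) and (ii) hold on a dense set by Section 5, hence everywhere. So $\cK_t$ is a globally defined self-adjoint lift. For $n-1$ distinct values of $t$, the tensors $K_t$ and $g$ form a basis of $\mathcal S$. They are linearly independent at each point where the $x_i$ are distinct, which gives the independence of the symbols.

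It remains to show that $\cN=[\cK_t,\cK_{t'}]$ vanishes. As $K_t$ and $K_{t'}$ Poisson commute, $\cN$ has order at most two. Let $b(\xi)$ be its symbol of order two, where symbols are defined by the substitution $\nabla\to\xi$.

\medskip\noindent\emph{The symbol $b$ vanishes.}
If an operator $T$ has order $m$ and symbol $p$, then $[\cK_t,T]$ has order at most $m+1$. Its symbol of that order is
\[
\fD_tp=2\nabla_{K_t\xi}\,p-\sum_i(\nabla_iK_t)(\xi,\xi)\frac{\partial p}{\partial\xi_i}+\Big[\sum_jB^j_{K_t}\xi_j,\ p\Big].
\]
Put $u_i=x_i-t$ and $u=\prod_iu_i$, so that $K_t$ has eigenvalues $u/u_i$. For $i\neq j$ we have
\[
(\nabla_iK_t)_{jj}=-2(\nabla_jK_t)_{ij}=\frac{u\,\tau_i}{u_iu_j},
\]
and the components with three distinct indices vanish. Therefore
\[
\sum_jB^j_{K_t}\xi_j=\tfrac14\sum_{i,j}\beta_{ij}\gamma^{ij},\qquad
\beta_{ij}=\frac u{u_iu_j}(\tau_i\xi_j-\tau_j\xi_i).
\]
The commutator with this element acts on vectors as the skew matrix $\beta$. Thus, on vector-valued functions on $T^*S^n$, the operator $\fD_t$ is a metric covariant derivative along the Hamiltonian vector field of $K_t$. We extend it to tensors.

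The equation $Z^{ab}=0$ says that $\fD_t\xi=0$. By (\ref{nablaL}),
\begin{align*}
(\fD_tL)_{ij}&=u\Big(\frac{\xi_i\tau_j}{u_i}+\frac{\tau_i\xi_j}{u_j}\Big)+(u_j-u_i)\beta_{ij}\\
&=(K_t\tau)_i\,\xi_j+\xi_i\,(K_t\tau)_j .
\end{align*}
Hence $\fD_t(\Pi L\Pi)=0$, where $\Pi$ is the orthogonal projection onto $\xi^\perp$. (Compressions of this kind are the isospectral matrices of Moser \cite{Moser}.)

The two Hamiltonian vector fields commute, so $\Omega=[\fD_t,\fD_{t'}]$ is a skew endomorphism. It annihilates $\xi$ and commutes with $\Pi L\Pi$. When the $x_i$ are distinct and all $\xi_i\neq0$, the eigenvalues of $\Pi L\Pi$ on $\xi^\perp$ strictly interlace the $x_i$, so they are simple. This forces $\Omega=0$ on a dense set, and hence everywhere.

For Clifford multiplication by a vector field $v$, the Jacobi identity gives $[b,v]=\Omega v=0$. So $b$ is scalar. It is also real, because all coefficients of $\cK_t$ and $\cK_{t'}$ are real even forms. But $\cN$ is skew-adjoint, so $b=0$.

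\medskip\noindent\emph{End of the proof.}
Now $\cN$ is an even operator of order at most one which commutes with $D$. Apply (\ref{first}) to it, with $K=0$. Each $\omega_p$ is then a K-Y tensor. By (a), $\omega$ is zero for even $n$, and a constant multiple of the volume form for odd $n$. Hence, for some constant $c_1$, the operator $\cN-c_1D$ has order zero. Since it commutes with $D$, it is a constant $c_0$.

The operators $\cK_t$ and $\cK_{t'}$ preserve each eigenspace of $D$, and these are finite-dimensional. So their commutator $\cN=c_1D+c_0$ has trace zero on every eigenspace. As $D$ has more than one eigenvalue, $c_1=c_0=0$.
\end{proof}

\section{Concluding remarks}

For an S-K tensor we have the implications
\[
\text{product of K-Y $2$-forms}\ \Longrightarrow\ \text{symmetry of }D\ \Longrightarrow\ \cA=0 .
\]
Theorem \ref{sphere} and Corollary \ref{ell} show that neither can be reversed, in any dimension $n\geq2$. The object which a symmetry of $D$ requires is the $3$-form $\nu$ of Theorem \ref{main}, and K-Y tensors are one way of producing it.

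Our negative results concern second-order operators with scalar symbol. We have not excluded symmetries of higher order, or with non-scalar symbol, on the ellipsoid or on the generalized Taub-NUT spaces.

For the axial anomaly, Proposition \ref{diag} is only a partial answer. Some hypothesis is needed there, since a warped product of two K3 surfaces with K\"ahler fibre carries a non-parallel K-Y $2$-form and has index $4$. We do not know whether a K-Y tensor of odd degree forces the index on a closed manifold to vanish, as a Killing vector does by the theorem of Atiyah and Hirzebruch.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A\\ Proof of the identity (\ref{key})}

Write $(\dv T)_e=\nabla^aT_{ae}$ and $w_e=R_{cjbe}\nabla^cK^{bj}$. Then $\cA=\dv(K\Ric)-\dv(\Ric\,K)$. The contracted Bianchi identities and (\ref{SK}) give
\begin{align}
\dv(\Ric\,K)&=\tfrac12K\,ds-\tfrac12R^{ab}\nabla K_{ab},\label{A1}\\
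\dv\mathring K&=-w+K^{ab}\nabla R_{ab}-\dv(K\Ric)+\Ric\,k .\label{A2}
\end{align}
By (\ref{A1}), the definition (\ref{theta}) becomes
\begin{equation}\label{A3}
\theta=\tfrac16w+\tfrac14K\,ds+\tfrac12\cA .
\end{equation}

We compute $\dv\Delta K$ in two ways. From (\ref{SK}) and (\ref{ricci}),
\[
\Delta K=-2\nabla k-\Ric\,K-K\Ric+2\mathring K .
\]
On the other hand, $[\nabla_b,\nabla_a]\nabla^aK^b{}_j=w_j$, because the two Ricci terms cancel. Together with (\ref{ricci}), this gives
\[
\dv\Delta K=w+\Delta k+\dv(\Ric\,K)-\dv\mathring K .
\]
Comparing the two expressions and inserting (\ref{A2}), we obtain
\[
3(\Delta k-\Ric\,k)+4w+6\dv(\Ric\,K)+4\cA=3K^{ab}\nabla R_{ab}.
\]
Since $k=-\frac12d\tr K$, Bochner's formula gives $\Delta k-\Ric\,k=-\frac12d\Delta\tr K$. With (\ref{A1}) it follows that
\[
4w=\tfrac32\,d\Delta\tr K+3\,d(K^{ab}R_{ab})-3K\,ds-4\cA .
\]
Substitution in (\ref{A3}) yields (\ref{key}).

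\end{document}
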